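# Rigidity of Auslander–Reiten triangles over commutative rings and proper schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a commutative Noetherian ring. We determine all Auslander–Reiten (AR) triangles in all triangulated subcategories of $D^b(\operatorname{mod}A)$. Each one ends at a perfect complex with finite length cohomology and remains an AR triangle in the whole derived category. For local $A$, a nonzero thick subcategory has AR triangles if and only if $A$ is Gorenstein and the subcategory consists of all perfect complexes with finite length cohomology. This contains Puthenpurakal's extensions of Happel's theorems and proves his conjecture. We extend the classification to schemes proper over $A$. Over local rings we also determine how the middle terms decompose.

## 1. Introduction

Throughout, $A$ is a commutative Noetherian ring. Let $E$ be the direct sum of the injective hulls of the simple $A$-modules. The functor $(-)^\vee=\operatorname{Hom}_A(-,E)$ is exact and faithful, and it preserves length. We use the categories
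$$K^b_f(A)\subseteq D^b_f(A)\subseteq D^b(A)\subseteq D(A).$$
Here $D(A)$ is the derived category of all modules. The subcategories $D^b(A)$ and $D^b_f(A)$ consist of the complexes whose total cohomology is finitely generated, respectively of finite length. The category $K^b_f(A)$ consists of the perfect complexes in $D^b_f(A)$. Subcategories are full and closed under isomorphisms, and $\otimes$ is the derived tensor product.

### Previous results

For a finite dimensional algebra, Happel proved that an indecomposable object of the bounded derived category ends an AR triangle exactly when it is perfect [H1, H2]. For a commutative local ring $A$, Puthenpurakal [P] proved the following.

* $D^b_f(A)$ has AR triangles if and only if $A$ is regular (Theorem 1.1).
* If $A$ is complete and Gorenstein, then $K^b_f(A)$ has AR triangles (Theorem 1.2).
* The converse holds for complete $A$ that is Cohen–Macaulay or of dimension one (Theorem 1.5). He conjectured that it holds for all complete $A$ (Conjecture 1.4).
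* If $A$ is Henselian, AR triangles in the category of perfect complexes have terms with finite length cohomology (Theorem 1.6).

I know of no earlier proof of the conjecture. The Serre duality behind Theorem 1.2 is known without completeness; see [BIKP]. The perfect complexes on a projective scheme over a field admit a Serre functor exactly when the scheme is Gorenstein [B]. A version for proper flat morphisms is [GL, Lemma 4.4].

### New results

Each result above concerns one specified category. We treat all subcategories at once, including those with no nonzero perfect complex, and we assume the existence of only one AR triangle.

**Theorem A.** *Let $\mathcal T$ be any triangulated subcategory of $D^b(A)$, and let $X\in\mathcal T$. There is an AR triangle in $\mathcal T$ ending at $X$ if and only if $X$ is an indecomposable object of $K^b_f(A)$ and $X\otimes E\in\mathcal T$. The triangle then has the form*
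$$(X\otimes E)[-1]\to M\to X\to X\otimes E,$$
*and it is an AR triangle in $D(A)$.*

**Theorem B.** *Let $A$ be local, and let $\mathcal T\ne0$ be a thick subcategory of $D^b(A)$. The following are equivalent.*

1. *Every indecomposable object of $\mathcal T$ ends an AR triangle in $\mathcal T$.*
2. *Every indecomposable object of $\mathcal T$ starts an AR triangle in $\mathcal T$.*
3. *$A$ is Gorenstein and $\mathcal T=K^b_f(A)$.*

*Moreover, if a triangulated subcategory consisting of perfect complexes has even one AR triangle, then $A$ is Gorenstein.*

Taking $\mathcal T=D^b_f(A)$ recovers [P, Theorem 1.1], since $D^b_f(A)=K^b_f(A)$ exactly when $A$ is regular. Taking $\mathcal T=K^b_f(A)$ **proves [P, Conjecture 1.4]**, without the completeness hypothesis.

Both theorems are special cases of a geometric one. Let $\pi\colon S\to\operatorname{Spec}A$ be proper. Write $D(S)$ for the derived category of complexes with quasi-coherent cohomology, and $D^b(S)$ for its bounded coherent part. Let $\pi^!$ be the right adjoint of $R\pi_*\colon D(S)\to D(A)$. For perfect $X$ put
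$$\nu X=X\otimes\pi^!E .$$
For a specialization-closed subset $V\subseteq S$, let $\operatorname{Perf}_V(S)$ be the category of perfect complexes supported in $V$. Call $X\in D^b(S)$ *vertical* if $\pi(\operatorname{Supp}X)$ consists of closed points.

Call a triangulated subcategory $\mathcal T\subseteq D^b(S)$ *tensor-stable* if $P\otimes Z$ is a direct summand of an object of $\mathcal T$ whenever $P$ is perfect and $Z\in\mathcal T$. This condition is automatic when $S$ is affine.

**Theorem C.** *Let $\mathcal T\subseteq D^b(S)$ be a tensor-stable triangulated subcategory.*

1. *An object $X\in\mathcal T$ ends an AR triangle in $\mathcal T$ if and only if $X$ is perfect, vertical and indecomposable in $D^b(S)$, and $\nu X\in\mathcal T$. The triangle then starts at $\nu X[-1]$ and is an AR triangle in $D(S)$.*
2. *If $\mathcal T$ is thick, the following are equivalent.*
   * *(a) Every indecomposable object of $\mathcal T$ ends an AR triangle in $\mathcal T$.*
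   * *(b) Every indecomposable object of $\mathcal T$ starts an AR triangle in $\mathcal T$.*
   * *(c) $\mathcal T=\operatorname{Perf}_V(S)$ for a specialization-closed $V$ such that $\pi(s)$ is closed and $\mathcal O_{S,s}$ is Gorenstein for every $s\in V$.*

Finally, we describe the middle terms.

**Theorem D.** *Let $A$ be local of dimension $d$.*

1. *If $A$ is not Gorenstein, the middle term $M$ of every triangle in Theorem A is indecomposable. It has infinite projective dimension and infinite injective dimension.*
2. *Suppose $A$ is Gorenstein and not a field. Up to shift, the indecomposable objects of $K^b_f(A)$ are partitioned into infinite sequences $X_1,X_2,\dots$ with AR triangles*
$$X_n[d-1]\to X_{n+1}\oplus X_{n-1}[d-1]\to X_n\to X_n[d]\qquad(X_0=0).$$
*Every component of the AR quiver is therefore $\mathbb ZA_\infty$ if $d\neq1$, and a homogeneous tube if $d=1$.*

For finite dimensional algebras, part (2) is a case of Wheeler's theorem on self-injective algebras [W]; see also [HKR].

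The key step is Proposition 3.1, which forces the end term to be perfect whatever $\mathcal T$ is. Theorem A has no analogue for general noncommutative algebras (Section 6).

## 2. AR triangles and duality

This section adapts standard arguments from [H1, K, RV]. We give proofs because our categories need not be Krull–Schmidt or have Hom modules of finite length.

An exact triangle
$$N\xrightarrow{f}M\xrightarrow{g}X\xrightarrow{h}Y=N[1]\tag{2.1}$$
in a triangulated category $\mathcal T$ is an *AR triangle*, starting at $N$ and ending at $X$, if $\operatorname{End}X$ and $\operatorname{End}Y$ are local, $h\ne0$, and condition (a) below holds. In a Krull–Schmidt category this is the definition used in [P].

**Lemma 2.1.** *Let $h\colon X\to Y$ be a nonzero morphism between objects with local endomorphism rings. With $Z$ ranging over $\mathcal T$, the following are equivalent.*

* *(a) $hv=0$ for every $v\colon Z\to X$ that is not a split epimorphism.*
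* *(b) For every nonzero $u\colon X\to Z$ there is $w$ with $h=wu$.*
* *(c) $vh=0$ for every $v\colon Y\to Z$ that is not a split monomorphism.*
* *(d) For every nonzero $w\colon Z\to Y$ there is $u$ with $h=wu$.*

*Proof.* Consider an exact triangle $Z'\xrightarrow{v}X\xrightarrow{u}Z\to Z'[1]$. The map $v$ is a split epimorphism exactly when $u=0$. Also $hv=0$ exactly when $h$ factors through $u$. Hence (a)⇔(b), and dually (c)⇔(d).

Assume (b), and let $v\colon Y\to Z$ satisfy $vh\neq0$. Then $h=wvh$ for some $w$, so $1-wv$ is a nonunit of the local ring $\operatorname{End}Y$. Thus $wv$ is a unit, which proves (c). Dually, (d) implies (a). ∎

So the notion of AR triangle is self-dual. An AR triangle is also determined up to isomorphism by $X$. Indeed, by (b) two connecting maps factor through each other, and an endomorphism $e$ of $Y$ with $eh=h$ is invertible.

**Lemma 2.2.** *Suppose $\mathcal T$ is $A$-linear with finitely generated Hom modules, and (2.1) is an AR triangle. Then $\operatorname{End}X$ has finite length. If $t\in\operatorname{Hom}(X,Y)^\vee$ satisfies $t(h)\ne0$, then*
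$$\operatorname{Hom}(Z,Y)\to\operatorname{Hom}(X,Z)^\vee,\qquad w\mapsto\bigl(u\mapsto t(wu)\bigr)\tag{2.2}$$
*is bijective for all $Z\in\mathcal T$.*

*Proof.* Put $\Lambda=\operatorname{End}X$, and let $\mathfrak m\subset A$ be the preimage of $\operatorname{rad}\Lambda$. The division ring $\Lambda/\operatorname{rad}\Lambda$ is module-finite over its central subring $A/\mathfrak m$, so $\mathfrak m$ is maximal.

We use Krull's intersection theorem as in [P, §10]. Let $a\in\mathfrak m$, so that $ah=0$ by (a). If $a^n1_X\ne0$ for all $n$, then (b) gives $h\in\bigcap_na^n\operatorname{Hom}(X,Y)$. Hence $(1-ab)h=0$ for some $b\in A$, and $h=0$, a contradiction. So a power of $\mathfrak m$ kills $1_X$, and every $\operatorname{Hom}(X,Z)$ has finite length.

By (d), the map (2.2) is injective. By (b), the same pairing embeds $\operatorname{Hom}(X,Z)$ in $\operatorname{Hom}(Z,Y)^\vee$. Comparing lengths finishes the proof. ∎

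**Lemma 2.3.** *Let $\mathcal T$ be $A$-linear, and let $X,Y\in\mathcal T$. Suppose that $\Lambda=\operatorname{End}X$ is local of finite length, and that $\operatorname{Hom}(-,Y)\cong\operatorname{Hom}(X,-)^\vee$ on $\mathcal T$. Let $h\colon X\to Y$ correspond to a nonzero $\phi\in\Lambda^\vee$ that vanishes on $\operatorname{rad}\Lambda$. Then $h$ is the connecting map of an AR triangle.*

*Proof.* The ring $\Lambda$ acts faithfully on the functor $\operatorname{Hom}(X,-)^\vee$. Yoneda's lemma therefore gives an injective $A$-algebra map $\Lambda\to\operatorname{End}Y$. It is bijective, because $\operatorname{End}Y\cong\operatorname{Hom}(X,Y)^\vee\cong\Lambda^{\vee\vee}$ has the same length as $\Lambda$. So $\operatorname{End}Y$ is local.

If $v\colon Z\to X$ is not a split epimorphism, then $\phi(vu)=0$ for all $u\colon X\to Z$. By naturality, $hv=0$. ∎

**Lemma 2.4.** *Let (2.1) be an AR triangle with $M=M_1\oplus M_2$, and let $f_i,g_i$ be the components of $f,g$. If $g_1=rp$ or $f_1=rp$, then $r$ is a split epimorphism or $p$ is a split monomorphism.*

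*Proof.* By duality it suffices to treat $g_1$. If $r$ is not a split epimorphism, then $r=gr'$ for some $r'$. Let $e\in\operatorname{End}M$ be $r'p$ on $M_1$ and the inclusion on $M_2$. Then $ge=g$, so $(e,1_X)$ extends to an endomorphism of the triangle. Its component $e'$ on $Y$ satisfies $e'h=h$, so $e'$ is invertible. Hence $e$ is invertible, and $r'p$ and $p$ are split monomorphisms. ∎

## 3. End terms are perfect

Fix a proper morphism $\pi\colon S\to\operatorname{Spec}A$. A reader interested only in rings may take $S=\operatorname{Spec}A$, where $\pi^!$ is the identity. Write $P^*$ for the dual of a perfect complex $P$, and $k(s)$ for the skyscraper sheaf of the residue field at a closed point $s$. We use the following standard facts.

**(F1)** Hom modules in $D^b(S)$ are finitely generated over $A$, and idempotents split. Hence every object is a finite sum of indecomposables. If the endomorphism ring of an indecomposable object has finite length, it is local. An object of $D^b(S)$ is perfect if its stalks at all closed points are perfect.

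**(F2)** The perfect complexes generate $D(S)$. For $W\in D^b(S)$ and $m\in\mathbb Z$, there is an exact triangle $Q\to W\to C\to Q[1]$ with $Q$ perfect and $H^i(C)=0$ for $i>m$ [LN, Theorems 4.1 and 4.2]. In the affine case, truncate a free resolution.

**(F3)** Let $(R,k)$ be a Noetherian local ring. Let $U\in D^b(R)$, and let $W$ be bounded below with finitely generated cohomology modules. Then [AF, 5.5]
$$\operatorname{pd}U=\sup\{i:\operatorname{Ext}^i_R(U,k)\ne0\},\qquad \operatorname{id}W=\sup\{i:\operatorname{Ext}^i_R(k,W)\ne0\}.$$
If $U$ and $W$ are nonzero, then $R\operatorname{Hom}_R(U,W)\ne0$ [EL, Lemma 2.2].

**(F4)** With $R$ as above, a nonzero object of $D^b(R)$ of finite injective dimension is perfect if and only if $R$ is Gorenstein [F].

**(F5)** The functor $\pi^!$ preserves bounded below complexes with coherent cohomology [St, Tag 0AU1].

**(F6)** A thick subcategory of perfect complexes that is closed under tensoring with perfect complexes equals $\operatorname{Perf}_V(S)$, where $V$ is the union of the supports of its objects [T, Theorem 3.15]. The affine case is due to Hopkins and Neeman.

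**Proposition 3.1.** *Let $h\colon X\to Y$ be a nonzero morphism in $D^b(S)$. Suppose that $h$ factors through every nonzero morphism $X\to P\otimes X$ with $P$ perfect. Then $X$ is perfect.*

*Proof.* Suppose not. Choose a closed point $s$ such that $X_s$ is not perfect, and put $k=k(s)$. By (F3),
$$\operatorname{Hom}(X,k[n])=\operatorname{Ext}^n_{\mathcal O_{S,s}}(X_s,k)$$
is nonzero for arbitrarily large $n$. Since $Y$ is bounded, $\operatorname{Hom}(k[n],Y)=0$ for all large $n$. Fix $n$ with both properties, and fix a nonzero $u\colon X\to k[n]$. We will show that $h$ factors through $u$.

Let $W=R\mathcal Hom(k,X)$. It is nonzero by (F3). Computing it with an injective resolution of $X$ shows that it is a complex of $k$-vector spaces concentrated at $s$. It is therefore a direct sum of shifts of $k$. So there are an integer $e$ and a split monomorphism $j\colon k[n]\to W[e]$. In particular $ju\ne0$.

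By (F2), choose a triangle $Q\to k\to C\to Q[1]$ with $Q$ perfect and $H^i(C)=0$ for $i>m$. It induces an exact triangle
$$R\mathcal Hom(C,X)[e]\longrightarrow W[e]\xrightarrow{\ r\ }Q^*[e]\otimes X\longrightarrow .$$
Suppose the cohomology of $X$ lies in degrees $[a,b]$. Then the first term has cohomology only in degrees $\ge a-m-e$. Choose $m$ so negative that $a-m-e>b$. There is then no nonzero map from $X$ to the first term, so $\operatorname{Hom}(X,r)$ is injective. Hence $rju\ne0$.

By hypothesis, $h=wrju$ for some $w$. But $wrj\in\operatorname{Hom}(k[n],Y)=0$. So $h=0$, a contradiction. ∎

## 4. Proofs of Theorems A, B and C

For perfect $X$ and any $Z\in D(S)$, adjunction and the injectivity of $E$ give natural isomorphisms
$$\operatorname{Hom}(Z,\nu X)\cong\operatorname{Hom}_{D(A)}\bigl(R\pi_*(X^*\otimes Z),E\bigr)\cong\operatorname{Hom}(X,Z)^\vee.\tag{4.1}$$

An object $X\in D^b(S)$ is vertical exactly when its cohomology sheaves are killed by an ideal $I\subseteq A$ with $A/I$ Artinian. In that case, induction with truncation triangles shows that a power of $I$ kills $1_X$. Conversely, an ideal that kills $1_X$ kills the cohomology. So $X$ is vertical if and only if $\operatorname{End}X$ has finite length.

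**Lemma 4.1.** *Let $X$ be perfect and vertical.*

1. *$\nu X$ lies in $D^b(S)$. For each closed point $s$, the stalk $(\nu X)_s$ has finite injective dimension, and it is zero exactly when $X_s$ is zero.*
2. *$\nu X$ is perfect if and only if $\mathcal O_{S,s}$ is Gorenstein for all $s\in\operatorname{Supp}X$.*

*Proof.* (1) Let $K$ be the Koszul complex on generators of the annihilator of $1_X$ in $A$. Each generator acts as zero on $X$, so the cone of its action is $X\oplus X[1]$. By induction, $X$ is a summand of $X\otimes\pi^*K$. Thus $\nu X$ is a summand of
$$X\otimes\pi^*K\otimes\pi^!E\cong X\otimes\pi^!(K\otimes E).$$
This isomorphism follows from adjunction and the projection formula, because $K$ is perfect. The complex $K\otimes E\cong(K^*)^\vee$ lies in $D^b_f(A)$. By (F5), $\nu X$ is bounded below with coherent cohomology.

For a closed point $s$, (4.1) with $Z=k(s)[-i]$ gives
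$$\operatorname{Ext}^i_{\mathcal O_{S,s}}\bigl(k(s),(\nu X)_s\bigr)\cong\operatorname{Ext}^{-i}_{\mathcal O_{S,s}}\bigl(X_s,k(s)\bigr)^\vee .$$
Since $X$ is perfect and $S$ is quasi-compact, the right side vanishes for $i>c$, with $c$ independent of $s$. By (F3), $\operatorname{id}(\nu X)_s\le c$ for every closed $s$. In particular $H^i(\nu X)=0$ for $i>c$. The assertion about zero stalks also follows from this formula and (F3).

(2) By (1), (F1) and (F4), $\nu X$ is perfect exactly when $\mathcal O_{S,s}$ is Gorenstein at all closed points of $\operatorname{Supp}X$. Every point of $\operatorname{Supp}X$ specializes to such a point, and the Gorenstein property localizes. ∎

**Proof of Theorem C(1).** Let $X$ be perfect, vertical and indecomposable. By (F1), (4.1) and Lemma 2.3, there is an AR triangle in $D(S)$ with connecting map $X\to\nu X$. If $X$ and $\nu X$ lie in $\mathcal T$, then the whole triangle does, and it is an AR triangle in $\mathcal T$.

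Conversely, let $h\colon X\to Y$ be the connecting map of an AR triangle in $\mathcal T$. The ring $\operatorname{End}X$ is local, and it has finite length by Lemma 2.2. So $X$ is indecomposable in $D^b(S)$ and vertical. Condition (b) of Lemma 2.1 passes from objects $Z\in\mathcal T$ to their direct summands. By tensor-stability, Proposition 3.1 applies, and $X$ is perfect.

Choose $t\in\operatorname{Hom}(X,Y)^\vee$ with $t(h)\neq0$. Under (4.1) it corresponds to a morphism $\alpha\colon Y\to\nu X$. By naturality, $\operatorname{Hom}(Z,\alpha)$ is the map (2.2), so it is bijective for all $Z\in\mathcal T$.

The cone $C$ of $\alpha$ lies in $D^b(S)$ by Lemma 4.1, and $\operatorname{Hom}(Z,C)=0$ for all $Z\in\mathcal T$. By tensor-stability, $\operatorname{Hom}(P\otimes(X\oplus Y),C)=0$ for all perfect $P$. Hence, by (F2),
$$R\mathcal Hom(X\oplus Y,C)=0.$$
If $C_s\ne0$ at some point $s$, then $Y_s\ne0$ or $(\nu X)_s\ne0$, so $(X\oplus Y)_s\ne0$. This contradicts (F3). Therefore $C=0$, and $\nu X\cong Y\in\mathcal T$.

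Finally, $\alpha h$ corresponds under (4.1) to the functional $e\mapsto t(he)$ on $\operatorname{End}X$. This functional is nonzero and vanishes on the radical. By Lemma 2.3, the given triangle is an AR triangle in $D(S)$. ∎

**Proof of Theorem C(2).**

(a)⇒(c). By part (1) and (F1), every $X\in\mathcal T$ is perfect and vertical, and $\nu X\in\mathcal T$. So $\nu X$ is perfect too. By Lemma 4.1(2), $S$ is Gorenstein along $\operatorname{Supp}X$. Now apply (F6).

(b)⇒(c). Let $N\in\mathcal T$ be indecomposable. By part (1), $N\cong\nu X[-1]$ for a perfect, vertical, indecomposable $X\in\mathcal T$. Applying (b) to $X$ gives $X\cong\nu X'[-1]$ for another such object $X'$. By Lemma 4.1(1), the stalks of $X$ at closed points have finite injective dimension. By (F4), $S$ is Gorenstein along $\operatorname{Supp}X$. So $N$ is perfect by Lemma 4.1(2), and $\operatorname{Supp}N\subseteq\operatorname{Supp}X$. Again apply (F6).

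(c)⇒(a). Let $X\in\operatorname{Perf}_V(S)$ be indecomposable. It is vertical, and $\nu X\in\operatorname{Perf}_V(S)$ by Lemma 4.1(2). So part (1) applies.

(c)⇒(b). The functor $(-)^*$ is an exact anti-equivalence of $\operatorname{Perf}_V(S)$ with itself. Hence (b) follows from (a) and Lemma 2.1. ∎

**Proofs of Theorems A and B.** Take $S=\operatorname{Spec}A$. The vertical objects are those of $D^b_f(A)$, and $\nu X=X\otimes E$. Every perfect complex is a summand of a bounded complex $F$ of finite free modules, and $F\otimes Z$ is built from $Z$ by finitely many shifts and cones. So every triangulated subcategory is tensor-stable, and Theorem A is Theorem C(1).

If $A$ is local, the only nonempty $V$ allowed in Theorem C(2) is the closed point. This gives the equivalences in Theorem B. Suppose finally that a triangulated subcategory of perfect complexes has an AR triangle ending at $X$. Then $\nu X$ is perfect by Theorem A, so $A$ is Gorenstein by Lemma 4.1(2). ∎

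### An application to Ext algebras

Let $(A,\mathfrak m)$ be Gorenstein local of dimension $d$. The minimal injective resolution of $A$ ends with $E$ in degree $d$. Its other terms are sums of injective hulls of $A/\mathfrak p$ with $\mathfrak p\ne\mathfrak m$, and these vanish after tensoring with an object of $K^b_f(A)$. Hence
$$\nu X\cong X[d]\qquad\text{for }X\in K^b_f(A).\tag{4.2}$$
So $\operatorname{Ext}^*_A(X,X)$ satisfies Poincaré duality. Theorem A gives a converse.

**Corollary 4.2.** *Let $A$ be any local ring, $0\ne X\in D^b_f(A)$ and $n\in\mathbb Z$. The following are equivalent.*

1. *There is an $A$-linear map $t\colon\operatorname{Ext}^n_A(X,X)\to E$ such that the pairing $(w,u)\mapsto t(wu)$ on $\operatorname{Ext}_A^{n-i}(X,X)\times\operatorname{Ext}_A^{i}(X,X)$ is nondegenerate for every $i$.*
2. *$X$ is perfect and $A$ is Gorenstein of dimension $n$.*

*Proof.* (2)⇒(1) follows from (4.1), (4.2) and Yoneda's lemma.

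Assume (1), and let $\mathcal T$ be the thick subcategory generated by $X$. The functional $t$ defines a natural map $\operatorname{Hom}(Z,X[n])\to\operatorname{Hom}(X,Z)^\vee$. This map is bijective when $Z$ is a shift of $X$. By the five lemma it is bijective for all $Z\in\mathcal T$.

Let $X'$ be an indecomposable summand of $X$. Since idempotents split, $\operatorname{Hom}(X',-)^\vee$ is representable on $\mathcal T$. By Lemma 2.3, $X'$ ends an AR triangle in $\mathcal T$. So $X$ is perfect by Theorem A, and $A$ is Gorenstein by Theorem B. Now $X[n]$ and $X[\dim A]$ represent the same functor on $\mathcal T$, so they are isomorphic. As $X$ is bounded and nonzero, $n=\dim A$. ∎

## 5. Proof of Theorem D

Let $(A,\mathfrak m,k)$ be local of dimension $d$. For indecomposable $X\in K^b_f(A)$, write
$$\tau X\xrightarrow{f}\theta X\xrightarrow{g}X\xrightarrow{h}\nu X,\qquad\tau X=\nu X[-1],$$
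for the AR triangle of $D(A)$ ending at $X$.

### The non-Gorenstein case

Put $G(W)=\bigoplus_i\operatorname{Hom}(k[i],W)$. By (F3), $G(W)\neq0$ for $0\ne W\in D^b(A)$. Part (b) of the next lemma is a version of Foxby's theorem (F4) for morphisms.

**Lemma 5.1.** *Suppose $A$ is not Gorenstein, and let $P$ be perfect.*

* *(a) $G(v)=0$ for every $v\colon P\to k[j]$.*
* *(b) $G(u)=0$ for every $u\colon W\to P$ with $W\in D^b(A)$ of finite injective dimension.*

*Proof.* (a) Over a nonregular local ring, the natural map $\operatorname{Ext}_A(k,k)\to\widehat{\operatorname{Ext}}_A(k,k)$ to stable (Tate–Vogel) cohomology is injective. This is Martsinkovsky's theorem [M]; see also [AV]. A composite $k[i]\to P\to k[j]$ is represented on free resolutions by a chain map with only finitely many nonzero components. It therefore vanishes in stable cohomology, and so it is zero.

(b) Let $F$ be the minimal free resolution of $k$, and put $L=\operatorname{Hom}_A(F,A)$. In $D(A)$ we have
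$$L\cong R\operatorname{Hom}_A(k,A)\cong\bigoplus_nk^{\mu_n}[-n].$$
Infinitely many $\mu_n$ are nonzero, because $A$ is not Gorenstein. For bounded complexes $U$ there is a natural morphism
$$\varepsilon_U\colon k\otimes U\cong\operatorname{Hom}_A(L,U)\longrightarrow R\operatorname{Hom}_A(L,U).$$
It is invertible when $U$ is a bounded complex of injectives, so $\varepsilon_W$ is invertible. Thus
$$R\operatorname{Hom}_A(L,u)=\varepsilon_P\circ(k\otimes u)\circ\varepsilon_W^{-1}$$
factors through the bounded complex $k\otimes P$. It therefore induces zero on cohomology in all but finitely many degrees. But it has $R\operatorname{Hom}_A(k,u)[n]$ as a direct summand for infinitely many $n$. Hence $R\operatorname{Hom}_A(k,u)$ induces zero on cohomology in every degree, which says that $G(u)=0$. ∎

**Proof of Theorem D(1).** By Lemma 4.1 and (F4), $X$ is perfect of infinite injective dimension, while $\tau X$ has finite injective dimension and is not perfect. The triangle then shows that $\theta X$ has infinite projective and injective dimension. In particular it is nonzero.

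Suppose $\theta X=M_1\oplus M_2$ with both summands nonzero, and let $f_i,g_i$ be the components of $f,g$. Since $k$ is indecomposable and not perfect, no map $k[j]\to X$ is a split epimorphism. So $G(h)=0$, and the sequence
$$0\to G(\tau X)\to G(M_1)\oplus G(M_2)\to G(X)\to0\tag{5.1}$$
is exact. By Lemma 5.1(b),
$$G(g_i)G(f_i)=0\qquad(i=1,2).\tag{5.2}$$

*Claim: each $G(g_i)$ is injective or surjective.* Suppose $a\colon k[j]\to M_i$ is nonzero and $g_ia=0$. Form an exact triangle
$$k[j]\xrightarrow{a}M_i\xrightarrow{p}B\xrightarrow{q}k[j+1].$$
Then $g_i=rp$ for some $r\colon B\to X$. The map $p$ is not a split monomorphism, because $pa=0$. By Lemma 2.4, $r$ has a section $\sigma$. Lemma 5.1(a) gives $G(q\sigma)=0$, so $\operatorname{im}G(\sigma)\subseteq\operatorname{im}G(p)$. Applying $G(r)$ shows that $G(g_i)$ is surjective. This proves the claim.

If both $G(g_i)$ were injective, (5.2) would give $G(f)=0$. Then $G(\tau X)=0$ by (5.1), which is false. So we may assume that $G(g_1)$ is surjective.

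Given $y\in G(M_2)$, choose $x\in G(M_1)$ with $g_1x+g_2y=0$. By (5.1), $(x,y)=(f_1z,f_2z)$ for some $z$. Then $g_2y=g_2f_2z=0$ by (5.2). Thus $G(g_2)=0$. This contradicts the claim, because $G(M_2)$ and $G(X)$ are nonzero. ∎

### The Gorenstein case

We use the method of subadditive functions of Happel, Preiser and Ringel. A *valued graph* is a set $\Gamma$ with integers $c(x,z)\ge0$ such that $c(x,z)\neq0$ exactly when $c(z,x)\ne0$. We require that for each $x$ only finitely many $c(x,z)$ are nonzero. A *loop* is a vertex with $c(x,x)\neq0$.

A function $\phi\colon\Gamma\to\mathbb Z_{>0}$ is *subadditive* if $2\phi(x)\ge\sum_zc(x,z)\phi(z)$ for all $x$. It is *additive* if equality always holds.

By [HPR], a connected valued graph without loops that carries a subadditive, nonadditive function is a finite Dynkin diagram or $A_\infty$. Here $A_\infty$ has vertices $x_1,x_2,\dots$, with $c(x_i,x_j)=1$ if $|i-j|=1$ and $c(x_i,x_j)=0$ otherwise. A finite Dynkin diagram has a nonsingular Cartan matrix, so it carries no additive function. Hence:

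$(*)$ *A connected valued graph without loops that carries both an additive function and a subadditive, nonadditive function is $A_\infty$.*

**Proof of Theorem D(2).** By (4.2), $\tau X\cong X[d-1]$. We first show that, for indecomposable $X,Z\in K^b_f(A)$,
$$Z\text{ is a summand of }\theta X\ \Longrightarrow\ \tau X\text{ is a summand of }\theta Z.\tag{5.3}$$
The component $\tau X\to Z$ of $f$ is not a split epimorphism. Otherwise it would be invertible, and $f$ would split. It therefore factors as $\tau X\to\theta Z\to Z$, and the first map is a split monomorphism by Lemma 2.4. This proves (5.3).

Take as vertices the shift orbits of isomorphism classes of indecomposable objects of $K^b_f(A)$. If $X$ represents $x$, let $c(x,z)$ be the number of indecomposable summands of $\theta X$ in the orbit $z$, counted with multiplicity. By (5.3) this is a valued graph. Let $\Gamma$ be a connected component.

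For $0\ne W\in D^b(A)$ and $0\ne Z\in K^b_f(A)$, put
$$\phi_W(Z)=\sum_i\operatorname{length}\operatorname{Hom}(W[i],Z).$$
This is finite, because $Z$ has finite injective dimension and finite length cohomology. It is positive by (F3), and it is invariant under shifts of $Z$. The long exact sequence gives
$$\phi_W(\theta X)\le\phi_W(\tau X)+\phi_W(X)=2\phi_W(X).$$
Equality holds exactly when $hv=0$ for all $v\colon W[i]\to X$. Since the triangle is an AR triangle in $D(A)$, this means that $X$ is not a summand of a shift of $W$.

Taking $W$ to represent a vertex of $\Gamma$ gives a subadditive, nonadditive function on $\Gamma$. Next take $W=A$ if $d>0$, and $W=k$ if $d=0$. Since $A$ is not a field, this $W$ is indecomposable and lies outside $K^b_f(A)$. So $\phi_W$ is additive.

Suppose $\Gamma$ had a loop. Form the double cover $\Gamma\times\{0,1\}$, with value $c(x,z)$ from $(x,\epsilon)$ to $(z,1-\epsilon)$ and all other values zero. The cover has no loops, and it is connected because $\Gamma$ has a loop. Both functions lift to it, so it is $A_\infty$ by $(*)$. But exchanging $0$ and $1$ is a nontrivial automorphism, and $A_\infty$ has none. So $\Gamma$ has no loops, and $\Gamma=A_\infty$ by $(*)$.

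Choose $X_1$ in the orbit $x_1$. Inductively, let $X_{n+1}$ be the summand of $\theta X_n$ in the orbit $x_{n+1}$. For $n\geq2$, the one remaining summand of $\theta X_n$ is $\tau X_{n-1}$, by (5.3). This gives the stated triangles.

The corresponding component of the AR quiver has vertices $\tau^jX_n=X_n[j(d-1)]$, for $j\in\mathbb Z$ and $n\ge1$. If $d\ne1$ these are pairwise nonisomorphic, which gives $\mathbb ZA_\infty$. If $d=1$ then $\tau$ fixes every vertex, which gives a homogeneous tube. ∎

## 6. The hypotheses are needed

**Commutativity.** Consider representations over a field $k$ of the quiver with an arrow $1\to2$ and a loop at $2$, with all paths of length two equal to zero. The simple representation $L$ at vertex $1$ is injective, has endomorphism ring $k$, and has infinite projective dimension. It generates a thick subcategory equivalent to $D^b(k)$. In that subcategory, $L[-1]\to0\to L\to L$ is an AR triangle whose end term is not perfect.

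**Tensor-stability.** On $S=\mathbb P^1_k$, the sheaf $\mathcal O$ also generates a thick subcategory equivalent to $D^b(k)$. The AR triangle of this subcategory ending at $\mathcal O$ starts at $\mathcal O[-1]$. The one in $D(S)$ starts at $\mathcal O(-2)$.
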